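\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spex}{spex}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[The spectral Tur\'an problem for homeomorphs]{Maximizing the signless Laplacian spectral radius of simplicial complexes with a forbidden homeomorphism type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linial asked how many facets an $r$-dimensional complex on $n$ vertices can have if it contains no homeomorphic copy of a given complex $X$.
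We answer the corresponding question for the signless Laplacian spectral radius asymptotically, for every pure $r$-complex $X$ and every $r$.
If $X$ is not homeomorphic to a cone, the maximum is $rn-(r+1)(r+1-\tau)+o(1)$, where $\tau$ is the least number of vertex stars that cover a triangulation of $X$.
For a closed PL manifold, $\tau$ lies between the Lusternik--Schnirelmann category plus one and the ball covering number.
For cones we find the maximum up to an additive constant.
For large $n$, we identify the unique extremal complex when $X$ is the $r$-skeleton of a simplex.
For every closed surface other than the sphere, the maximum is $2n-9/n+O(n^{-2})$, and the second term comes from Steiner triple systems.
The proofs combine a random walk estimate with a spectral comparison between a sparse complex and a union of full cones.
\end{abstract}

\maketitle

\section{Introduction}

A spectral Tur\'an problem asks how large an eigenvalue can be when a given substructure is forbidden.
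Many natural restrictions on graphs are topological.
Tait and Tobin \cite{TT} found the large planar graphs of maximum adjacency spectral radius.
Tait \cite{Tait} showed that, among large graphs with no $K_t$ minor, the maximizer is the join of $K_{t-2}$ with an independent set.
For results of this kind on the signless Laplacian, see \cite{CZ,FNP,Yu}.
This paper concerns topological restrictions in higher dimensions.

Let $K$ be a pure $r$-dimensional simplicial complex, where $r\ge1$, and let $N$ be the unsigned incidence matrix of its $(r-1)$-faces and $r$-faces.
The \emph{signless Laplacian spectral radius} $\q(K)$ is the largest eigenvalue of $NN^{\mathsf T}$.
For $r=1$ this is the usual signless Laplacian spectral radius of a graph.
A \emph{homeomorph} of a pure $r$-complex $X$ is a complex whose geometric realization is homeomorphic to that of $X$.
We call $K$ \emph{$X$-free} if none of its subcomplexes is a homeomorph of $X$.
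Let $\ex(n,X)$ be the largest number of facets, and $\spex(n,X)$ the largest value of $\q$, among $X$-free pure $r$-complexes on at most $n$ vertices.

The determination of $\ex(n,X)$ is a problem of Linial; see \cite{KLNS,LNY}.
The order of magnitude is $n^{5/2}$ for the $2$-sphere \cite{SEB} and for all other closed surfaces \cite{KPTZ,San}.
For $r\ge3$ the exponent is open even for the sphere \cite{NP}.
Long, Narayanan and Yap \cite{LNY} proved the general bound $\ex(n,X)=O(n^{r+1-\lambda_r})$ with $\lambda_r=r^{-2r^2}$.

The spectral problem was introduced by Fan, She and Zhang \cite{FSZ}, who proved that $\spex(n,S^r)=rn-r^2+1$ and that the full cone is the only maximizer.
Zhang and Fan \cite{ZF} and Fan and Zhang \cite{FZ} obtained sharp bounds when homology is forbidden in links.
These upper bounds come from row sums, and use the fact that a complex on $r+2$ vertices is forbidden.
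She, Fan and Song \cite{SFS} allowed some homology.
For $2$-complexes with second Betti number $t=o(n^{1/4})$, they showed that the maximizers are full cones with $t$ added triangles, and they described those triangles.
To our knowledge, the sphere is the only closed manifold of dimension $r\ge2$ for which $\spex(n,X)$ has been determined, even asymptotically.

Here we treat every pure complex $X$.
The answer depends on the invariant
\[
\tau(X)=\min\{|U|:\ U\text{ is a vertex set meeting every facet of some homeomorph of }X\}.
\]
Thus $\tau(X)$ is the least number of closed vertex stars that cover a triangulation of $X$, and $\tau(X)=1$ exactly when $X$ is homeomorphic to a cone.
The \emph{$s$-fold cone} $C_{n,s}$ is the $r$-complex on $n$ vertices whose facets are all $(r+1)$-sets that meet a fixed set of $s$ vertices.
It is $X$-free when $s<\tau(X)$.
Our main theorem shows that this construction is optimal up to an error tending to zero.

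\begin{theorem}\label{thm:main}
Let $X$ be a pure $r$-complex with $\tau(X)=s+1\ge2$. Then
\[
\q(C_{n,s})\le\spex(n,X)\le\q(C_{n,s})+O\!\left(\frac{\ex(n,X)}{n^{r+1}}\right),
\]
and consequently
\[
\spex(n,X)=rn-(r+1)(r-s)+o(1).
\]
Moreover, an $X$-free pure $r$-complex on $n$ vertices with spectral radius $\spex(n,X)-o(1)$ contains all but $o(n^{r-1})$ facets of a copy of $C_{n,s}$.
\end{theorem}

For manifolds, $\tau$ is bounded on both sides by classical invariants.
Let $\cat(X)$ be the Lusternik--Schnirelmann category, normalized so that spheres have category $1$.
Let $b(X)$ be the ball covering number of Kobayashi and Tsukui \cite{KT}.
This is the least number of PL balls that cover $X$ and pairwise intersect in $(r-1)$-dimensional submanifolds of their boundaries.

\begin{corollary}\label{cor:manifold}
If $X$ is a closed connected PL $r$-manifold, then
\[
\cat(X)+1\le\tau(X)\le b(X)\le r+1.
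\]
In particular, $\spex(n,X)=rn+o(1)$ if $X$ is aspherical or is $\R P^r$.
If $X$ is a product of $m$ spheres of positive dimension, then $\spex(n,X)=rn-(r+1)(r-m)+o(1)$.
\end{corollary}

We can also say when the $s$-fold cone is exactly extremal.
Call $X$ \emph{critical} if some homeomorph of $X$ has $\tau(X)-1$ vertices that together meet all its facets but one.

\begin{theorem}\label{thm:critical}
Let $\tau(X)=s+1\ge2$, and let $n$ be sufficiently large.
Then $\spex(n,X)=\q(C_{n,s})$ if and only if $X$ is critical, and in that case $C_{n,s}$ is the unique extremal complex.
In particular, if $X$ is the $r$-skeleton of a simplex on $t\ge r+2$ vertices, the unique extremal complex is $C_{n,t-r-1}$.
\end{theorem}

Closed surfaces other than the sphere are not critical.
For these we find the next term.
A family of triples is \emph{linear} if no two of its members share a pair.

\begin{theorem}\label{thm:surface}
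Let $X$ be a closed connected surface other than $S^2$. Then
\[
\spex(n,X)=2n-\frac9n+O(n^{-2}).
\]
For large $n$, every extremal complex consists of $C_{n,2}$, a linear family of $n^2/6-O(n)$ triples, and $O(n)$ further triples.
If $X=\R P^2$ and $n\equiv3,5\pmod6$ is large, the extremal complexes are exactly the unions of $C_{n,2}$ with a Steiner triple system on its $n-2$ non-apex vertices.
\end{theorem}

For cones, the coefficient of $n$ changes.
Let $\kappa(X)$ be the largest number of vertices common to all facets of a homeomorph of $X$.
Then $\kappa(X)=0$ if and only if $\tau(X)\ge2$.
Balls are excluded below, since every $r$-complex contains one.

\begin{theorem}\label{thm:cones}
If the pure $r$-complex $X$ is not homeomorphic to a ball, then
\[
\spex(n,X)=(r-\kappa(X))n+O(1).
\]
\end{theorem}

The method applies to other topological restrictions as well.
Part (1) of the next result gives the asymptotic maximum in the problem of \cite{SFS} for Betti numbers up to order $n^r$.
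Part (2) is a higher-dimensional version of the problem for planar graphs.

\begin{corollary}\label{cor:other}
Consider pure $r$-complexes on $n$ vertices.
\begin{enumerate}
\item Let $t=(x+o(1))\binom nr$ be a nonnegative integer, where $x\ge0$ is fixed and is not a positive integer.
The maximum of $\q$ among complexes with $r$-th Betti number $t$ is $rn-(r+1)(r-1-\lfloor x\rfloor)+O(1/n)$.
\item The maximum of $\q$ among complexes that embed in $\R^{2r}$ is $rn-(r+1)(r-2)+o(1)$.
\end{enumerate}
\end{corollary}

\begin{rmk}
For $r=1$, the graph $C_{n,s}$ is the join of $K_s$ with an independent set, and the last assertion of Theorem \ref{thm:critical} concerns graphs with no subdivision of $K_t$.
That assertion is therefore a higher-dimensional counterpart of Tait's theorem.
Its case $t=r+2$ is the theorem of \cite{FSZ} for large $n$.
\end{rmk}

The proof of Theorem \ref{thm:main} has three steps.
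First, a subdivision argument shows that an $X$-free complex is sparse and has at most $s$ vertices with almost complete links.
Isolating such vertices is a familiar step for graphs \cite{Tait,TT}.
Second, a random walk estimate shows that the facets avoiding these vertices have spectral radius at most $(r-\delta)n$, for some $\delta>0$.

Third, this linear gap allows us to eliminate those facets by a Schur complement, as was done in \cite{SFS} for triangles added to a single full cone.
We do not assume that the cones are full.
The resulting inequality, Theorem \ref{thm:compare}, shows that a missing cone facet costs about $n^2$ times as much as an additional facet gains.
The exact results follow from this imbalance.

\section{Preliminaries}

Throughout, $k=r+1$, the set $V$ has $n$ elements, and $n$ is sufficiently large.
Implied constants may depend on $r$, on $X$ and on the other fixed parameters, but not on the complex $K$.

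\subsection{Complexes and homeomorphs}
All complexes are finite.
We identify a pure $r$-complex $K$ with its family of facets in $\binom Vk$, so that $|K|$ is its number of facets.
A homeomorph of a pure $r$-complex is again a pure $r$-complex.
For $A\subseteq V$ with $|A|\le k$, the \emph{link density} of $A$ is
\[
\alpha_K(A)=|\{F\in K:A\subseteq F\}|\Big/\binom{n-|A|}{k-|A|}.
\]
If $|A|\le j\le k$, then $\alpha_K(A)$ is the average of the link densities of the $j$-sets containing $A$.

Let $P(m_1,\dots,m_d)$ be the complete $d$-partite $d$-uniform hypergraph with classes of sizes $m_1,\dots,m_d$.
We use the following theorem of Erd\H os \cite{Erd}, which is trivial for $d=1$.

\begin{theorem}\label{thm:erdos}
Fix $d,m\ge1$. A $d$-uniform hypergraph on $n$ vertices with no copy of $P(m,\dots,m)$ has $O(n^{d-1/m^{d-1}})$ edges.
\end{theorem}

Vertex sets that meet each edge exactly once are a standard tool in extremal set theory \cite{FF}.
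The next lemma shows that, up to homeomorphism, any transversal can be made into such a set.

\begin{lemma}\label{lem:subdivide}
Let $T$ be a pure $r$-complex and $U$ a set of its vertices.
Then $T$ has a subdivision in which the facets avoiding $U$ are unchanged and every other facet contains exactly one vertex of $U$.
Consequently, for every pure $r$-complex $X$ there is an $m$ such that the $k$-partite complex $P(\tau(X),m,\dots,m)$ contains a homeomorph of $X$.
\end{lemma}

\begin{proof}
If $uu'$ is an edge inside $U$, perform a stellar subdivision at this edge.
Each facet containing $uu'$ is replaced by two facets, one containing $u$ and the other $u'$.
The number of edges inside $U$ decreases by one.
Repeating this proves the first assertion.

We may therefore choose a homeomorph $T$ of $X$ and a set $U$ of $\tau(X)$ vertices that meets each facet exactly once.
The subcomplex $T'$ of faces avoiding $U$ has dimension $r-1$, and $T$ is a union of cones over subcomplexes of $T'$, with apexes in $U$.
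Subdivide $T'$ barycentrically, and extend the subdivision over these cones.
Colouring each barycentre by the dimension of its face gives $r$ classes, and $U$ is the last class.
\end{proof}

\subsection{The signless Laplacian}
Two $k$-sets are \emph{adjacent} if they share $r$ elements; this defines the Johnson graph $J(n,k)$.
Let $Q$ be $kI$ plus its adjacency matrix, and let $Q[K]$ be the principal submatrix indexed by $K$.
Then $Q[K]=N^{\mathsf T}N$.
Hence $Q[K]$ is positive semidefinite, and $\q(K)$ is its largest eigenvalue.
We put $\q(\emptyset)=0$.

For a family $M\subseteq\binom Vk$ and an $r$-set $e$, let $d_M(e)$ be the number of members of $M$ containing $e$. Define
\[
\sigma(M)=\one^{\mathsf T}Q[M]\one=\sum_e d_M(e)^2.
\]
Since $\sum_e d_M(e)=k|M|$, we have
\begin{equation}\label{eq:sigma}
k|M|\le\sigma(M)\le kn|M|.
\end{equation}

We need two standard facts; see, for example, \cite{BH}.
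For fixed $d\ge1$ and large $n$, the graph $J(n,d)$ is connected and regular of degree $d(n-d)$, and its second largest eigenvalue is $(d-1)n-d^2$.
Also, a nonnegative matrix with row sums at most $a$ and column sums at most $b$ has operator norm at most $\sqrt{ab}$.
As $J(n,k)$ has degree at most $kn$, the second fact gives the following.

\begin{lemma}\label{lem:orient}
If a subgraph of $J(n,k)$ has an orientation with all out-degrees $O(1)$, then its adjacency matrix has norm $O(\sqrt n)$.
\end{lemma}

\section{A spectral gap for complexes without dense links}

The family of all $k$-sets containing a fixed $(j+1)$-set has spectral radius $(r-j)n+O(1)$.
We show that a sparse family cannot approach this value unless some $(j+1)$-set has an almost complete link.
Only the case $j=0$ is needed before Section \ref{sec:ext}.

\begin{lemma}\label{lem:gap}
Let $0\le j\le r-1$ and $0<\varepsilon<1$. There is a $\delta>0$ with the following property.
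If $\alpha_K(A)\le\delta$ for every $j$-set $A$, and $\alpha_K(B)\le1-\varepsilon$ for every $(j+1)$-set $B$, then
\[
\q(K)\le(r-j-\delta)n.
\]
\end{lemma}

\begin{proof}
Put $d=r-j\ge1$. Choose $t$ so large that $2^k(1-\varepsilon k^{-k})^{\lfloor t/d\rfloor}\le1/4$, and put
\[
\delta=\min\left\{\tfrac14(d/k)^t,\ d(1-2^{-1/t})\right\}.
\]

Consider the following random walk on $V^k$.
At each step, choose one of the $k$ positions uniformly, and replace its entry by a uniformly random element of $V$.
Start at an ordering of some $F\in K$.
Say that the walk \emph{survives} if each of the next $t$ tuples is an ordering of a member of $K$.
The probability of moving in one step from an ordering of $G\in K$ to some ordering of $G'\in K$ is $Q_{G,G'}/(kn)$.
Thus the survival probability is the sum of row $F$ of $(Q[K]/(kn))^t$.

Let $R$ be the set of positions that are never chosen in the $t$ steps.
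Conditional on the sequence of chosen positions, the final entries outside $R$ are independent and uniform.
If $|R|\le j$, the conditional survival probability is therefore at most the link density of a set of size at most $j$.
This is at most $\delta$.

Now fix a set $I$ of $j+1$ positions.
The probability that $I\subseteq R$ is $(d/k)^t$.
Condition on this event, and take $\lfloor t/d\rfloor$ disjoint blocks of $d$ consecutive steps.
Independently of the past, a block replaces all $d$ entries outside $I$ with probability $d!/d^d\ge k^{-k}$.
When it does, the resulting tuple represents a member of $K$ with probability at most $1-\varepsilon$.
So the conditional survival probability is at most $(1-\varepsilon k^{-k})^{\lfloor t/d\rfloor}$.

Summing over $I$, we find that every row sum of $(Q[K]/(kn))^t$ is at most
\[
\delta+2^k(d/k)^t(1-\varepsilon k^{-k})^{\lfloor t/d\rfloor}\le\tfrac12(d/k)^t.
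\]
It follows that $\q(K)\le2^{-1/t}dn\le(d-\delta)n$.
\end{proof}

\section{Spectral comparison with a multiple cone}

In this section $s\ge1$ is fixed and $U\subseteq V$ has size $s$.
Let $C_U\cong C_{n,s}$ be the family of $k$-sets meeting $U$, and write
\[
\q_s=\q(C_U),\qquad \theta=r(n-r-1),\qquad h(F)=|F\cap U|.
\]
For $u\in U$, let $\chi_u$ be the indicator vector of the $k$-sets containing $u$, and put
\[
Z=\Big\{\sum_{u\in U}b_u\chi_u:\ \sum_{u\in U}b_u=0\Big\}\subseteq\R^{C_U}.
\]
This space has dimension $s-1$.
The matrix $Q[C_U]$ is irreducible; let $p$ be its positive unit eigenvector.
By symmetry, $p$ takes a constant value $p_i$ on the facets with $h(F)=i$, for $1\le i\le\min\{s,k\}$.

\begin{lemma}\label{lem:cone}
The following hold.
\begin{enumerate}
\item $\q_s=rn-(r+1)(r-s)+O(1/n)$, and $\q_s\ge\theta+1$.
\item $p_i=(i+O(1/n))p_1$, and $p_1^2=(1+O(1/n))\,r!/(sn^r)$.
\item $Q[C_U]z=\theta z$ for $z\in Z$.
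On the orthogonal complement of $p$ and $Z$, all eigenvalues of $Q[C_U]$ are at most $\q_s-n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting through the $r$-subsets of $F$ shows that $(Q\chi_u)(F)$ equals $r(n-r)+1$ if $u\in F$, and equals $k$ otherwise.
Thus $Q\chi_u=\theta\chi_u+k\one$.
As $\chi_u$ is supported on $C_U$, this proves the first assertion of (3).
It also gives $Q[C_U]h=\theta h+ks\one$.
Taking the inner product with $p$, we obtain
\begin{equation}\label{eq:qs}
\q_s=\theta+ks\,\frac{\langle p,\one\rangle}{\langle p,h\rangle}.
\end{equation}
Since $1\le h\le s$ on $C_U$, we have $\theta+k\le\q_s\le\theta+ks$.

A facet with $h=i\ge2$ has $(k-i)n+O(1)$ neighbours with $h=i$, has $in+O(1)$ neighbours with $h=i-1$, and has $O(1)$ other neighbours.
Dividing its eigenvalue equation by $n$ gives
\[
(i-1)p_i=ip_{i-1}+O(\|p\|_\infty/n).
\]
By induction, $p_i=ip_1+O(\|p\|_\infty/n)$, and hence $\|p\|_\infty=O(p_1)$.
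There are $s\binom{n-s}r$ facets with $h=1$ and $O(n^{r-1})$ facets with $h\ge2$.
This proves (2).
It also shows that the fraction in \eqref{eq:qs} is $1+O(1/n)$, which proves (1).

Finally, write $Q[C_U]=kI+A_0+A_1$, where $A_0$ records the adjacent pairs $F,G$ with $F\cap U=G\cap U$.
The matrix $A_0$ is a direct sum of adjacency matrices: $s$ copies of that of $J(n-s,r)$, and further graphs of degree at most $(r-1)n$.
So all but $s$ eigenvalues of $A_0$ are at most $(r-1)n$.
Direct each edge recorded by $A_1$ towards an endpoint containing a vertex of $U$ that the other endpoint lacks.
The out-degrees are at most $ks$, so $\|A_1\|=O(\sqrt n)$ by Lemma \ref{lem:orient}.
By Weyl's inequality, all but $s$ eigenvalues of $Q[C_U]$ are at most $(r-1)n+O(\sqrt n)$.
The $s$ exceptions are accounted for by $p$ and $Z$, and (3) follows.
\end{proof}

We now prove the main inequality. Put
\[
\gamma=s\,(r+1)^2\,(r-1)!.
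\]

\begin{theorem}\label{thm:compare}
For every $0<\varepsilon<1$ there are $\delta,c_1,c_2>0$ such that the following holds for large $n$.
Let $K$ be a pure $r$-complex with $|K|\le\delta\binom nk$ and $\alpha_K(\{v\})\le1-\varepsilon$ for all $v\notin U$.
Put $D=C_U\setminus K$ and $M=K\setminus C_U$. Then
\begin{equation}\label{eq:upper}
\q(K)\le\q_s-c_1\min\left\{1,\frac{|D|}{n^{r-1}}\right\}+\gamma\frac{|M|}{n^{r+1}}+c_2\frac{\sigma(M)}{n^{r+2}}.
\end{equation}
In the other direction, every family $M$ of $k$-sets avoiding $U$ satisfies
\begin{equation}\label{eq:lower}
\q(C_U\cup M)\ge\q_s+(\gamma-O(1/n))\frac{|M|}{n^{r+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $B$ be the block of $Q$ with rows indexed by $M$ and columns by $C_U$.
The neighbours in $C_U$ of a set $F\in M$ are the $ks$ sets $e\cup\{u\}$, where $e$ is an $r$-subset of $F$ and $u\in U$.
With $\beta=ksp_1$, it follows that
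\begin{equation}\label{eq:B}
Bp=\beta\one,\qquad Bz=0\quad(z\in Z),\qquad \|B\|^2\le k^2sn.
\end{equation}
By Lemma \ref{lem:cone}(2), any $\lambda=rn+O(1)$ satisfies
\begin{equation}\label{eq:beta}
\beta^2/\lambda=(\gamma+O(1/n))\,n^{-r-1}.
\end{equation}

To prove \eqref{eq:lower}, let $g$ equal $p$ on $C_U$ and $\beta/\q_s$ on $M$. Then
\[
g^{\mathsf T}Qg-\q_s\|g\|^2\ge\frac{\beta^2|M|}{\q_s},\qquad
\|g\|^2=1+\frac{\beta^2|M|}{\q_s^2}=1+O(1/n).
\]
So \eqref{eq:lower} follows from \eqref{eq:beta} and the Rayleigh principle.

For \eqref{eq:upper}, take $\delta$ from Lemma \ref{lem:gap} with $j=0$.
That lemma applies to $M$ and gives $\q(M)\le(r-\delta)n$.
Let $g$ be a nonnegative unit eigenvector of $Q[K]$ for $\q(K)$, extended by zero on $D$.
Write $y$ for its restriction to $M$.
Decompose its restriction to $C_U$ orthogonally as $ap+z+w$, where $0\le a\le1$, $z\in Z$, and $w$ is orthogonal to $p$ and $Z$.
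Lemma \ref{lem:cone} and \eqref{eq:B} give
\[
\q(K)-\q_s\le-\|z\|^2-\frac n2\|w\|^2+2a\beta\langle\one,y\rangle+2\langle Bw,y\rangle-y^{\mathsf T}(\q_sI-Q[M])y.
\]
We have $2\langle Bw,y\rangle\le\frac n4\|w\|^2+4k^2s\|y\|^2$.
Set $\lambda=\q_s-4k^2s$ and $H=\lambda I-Q[M]$.
All eigenvalues of $H$ are at least $\delta n/2$.
Since $y\ge0$, we obtain
\begin{equation}\label{eq:energy}
\q(K)-\q_s\le-\|z\|^2-\frac n4\|w\|^2+\Phi,\qquad
\Phi=2\beta\langle\one,y\rangle-y^{\mathsf T}Hy.
\end{equation}

Completing the square gives $\Phi\le\beta^2\one^{\mathsf T}H^{-1}\one$.
Every eigenvalue $\mu$ of $Q[M]$ is nonnegative and satisfies
\[
\frac1{\lambda-\mu}=\frac1\lambda+\frac{\mu}{\lambda(\lambda-\mu)}\le\frac1\lambda\left(1+\frac{2\mu}{\delta n}\right).
\]
By \eqref{eq:sigma} and \eqref{eq:beta}, there is therefore a constant $c_2$ such that
\begin{equation}\label{eq:Phi}
\Phi\le\frac{\beta^2}\lambda\left(|M|+\frac{2\sigma(M)}{\delta n}\right)
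\le\gamma\frac{|M|}{n^{r+1}}+c_2\frac{\sigma(M)}{n^{r+2}}.
\end{equation}

It remains to obtain the negative term in \eqref{eq:upper}; we take $c_1\le1$.
If $\|y\|>1/2$, then
\[
\Phi\le2\beta\sqrt{|M|}-\delta n/8=O(\sqrt n)-\delta n/8\le-1,
\]
and \eqref{eq:upper} follows from \eqref{eq:energy}.
So assume that $\|y\|\le1/2$.
By \eqref{eq:energy} and \eqref{eq:Phi}, it suffices to show that
\begin{equation}\label{eq:loss}
\|z\|^2+\frac n4\|w\|^2\ge c_1\min\{1,|D|/n^{r-1}\}.
\end{equation}

Write $z=\sum_ub_u\chi_u$.
Then $\|z\|^2\ge\binom{n-s}r\sum_ub_u^2$, so $\|z\|_\infty=O(p_1\|z\|)$.
Hence there is a constant $0<\eta\le1/2$ such that $\|z\|\le\eta$ implies $\|z\|_\infty\le p_1/4$.
If $\|z\|>\eta$ or $\|w\|>1/2$, then \eqref{eq:loss} holds for any $c_1\le\eta^2$.
Otherwise $a^2=1-\|y\|^2-\|z\|^2-\|w\|^2\ge1/4$.
All entries of $p$ are at least $p_1$, so $ap+z\ge p_1/4$ throughout $C_U$.
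As $g$ vanishes on $D$, we have $|w(F)|\ge p_1/4$ for every $F\in D$.
Thus $\|w\|^2\ge|D|p_1^2/16$, and \eqref{eq:loss} follows from Lemma \ref{lem:cone}(2).
\end{proof}

For $r=2$ and $s=1$ we have $\gamma=9$, which agrees with the term $9t/n^3$ found in \cite{SFS}.
The hypotheses of Theorem \ref{thm:compare} hold whenever a suitable complete partite hypergraph is absent.

\begin{corollary}\label{cor:partite}
Fix $s,m\ge1$, and let $K$ be a pure $r$-complex with no copy of $P(s+1,m,\dots,m)$.
Then $|K|=o(n^{r+1})$, and there is an $s$-set $U$ for which \eqref{eq:upper} holds.
In particular,
\begin{equation}\label{eq:simple}
\q(K)\le\q_s-c_1\min\left\{1,\frac{|D|}{n^{r-1}}\right\}+O\!\left(\frac{|M|}{n^{r+1}}\right).
\end{equation}
\end{corollary}

\begin{proof}
The bound on $|K|$ follows from Theorem \ref{thm:erdos}.
Put $\varepsilon=1/(2s+2)$, and suppose that $s+1$ vertices have link density greater than $1-\varepsilon$.
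Then at least $(1/2-o(1))\binom nr$ of the $r$-sets form a facet with each of them.
By Theorem \ref{thm:erdos}, these $r$-sets contain $P(m,\dots,m)$, a contradiction.
So we may choose $U$ to contain every vertex of link density greater than $1-\varepsilon$, and apply Theorem \ref{thm:compare}.
Inequality \eqref{eq:simple} follows from \eqref{eq:sigma}.
\end{proof}

\section{Complexes with no homeomorph of a given complex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The facets of any pure $r$-dimensional subcomplex of $C_{n,s}$ are met by at most $s$ vertices.
Hence $C_{n,s}$ is $X$-free, which gives the lower bound.

By Lemma \ref{lem:subdivide}, there is an $m$ such that no $X$-free complex $K$ contains $P(s+1,m,\dots,m)$.
Corollary \ref{cor:partite} gives $\ex(n,X)=o(n^{r+1})$.
Since $|M|\le\ex(n,X)$, the upper bound follows from \eqref{eq:simple}.
The asymptotic formula then follows from Lemma \ref{lem:cone}(1).
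If $\q(K)\ge\q_s-o(1)$, then \eqref{eq:simple} forces $|D|=o(n^{r-1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
A closed vertex star is contractible, and is a deformation retract of an open neighbourhood.
So $X$ is covered by $\tau(X)$ contractible open sets, and $\cat(X)+1\le\tau(X)$.

Given a ball covering, triangulate $X$ so that all the balls are subcomplexes.
Their interiors are disjoint, so we may replace each ball by the cone over its boundary.
The result is a homeomorph of $X$ in which every facet contains one of the new apexes.
Hence $\tau(X)\le b(X)$.
The bound $b(X)\le r+1$ is proved in \cite{KT}.

Closed aspherical $r$-manifolds and $\R P^r$ have category $r$, and a product of $m$ spheres has category $m$; see \cite{CLOT}.
Tsukui \cite{Tsu} proved that $b(X\times Y)\le b(X)+b(Y)-1$ for compact connected PL manifolds.
So a product of $m$ spheres has $b\le m+1$.
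The stated values follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
If $X$ is not critical, then $C_{n,s}$ remains $X$-free after one facet is added.
By \eqref{eq:lower}, $\spex(n,X)>\q_s$.

Suppose that $X$ is critical, and let $K$ be $X$-free with $\q(K)\ge\q_s$.
Take $U$, $D$ and $M$ from Corollary \ref{cor:partite}.
As $|M|=o(n^{r+1})$, inequality \eqref{eq:simple} gives
\begin{equation}\label{eq:DM}
|D|=O(|M|/n^2).
\end{equation}
By Lemma \ref{lem:subdivide}, there is a homeomorph $T$ of $X$ with an $s$-set $U_0$ and a facet $F_0$ disjoint from $U_0$, such that every other facet has exactly one vertex in $U_0$.
Let $v$ be the number of vertices of $T$ outside $U_0\cup F_0$.

Consider the injections $V(T)\to V$ that map $U_0$ onto $U$ and $F_0$ onto a member of $M$.
There are $\Omega(|M|n^v)$ of them.
Since $K$ is $X$-free, each maps some facet $G\ne F_0$ onto a member of $D$.
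Specifying $G$ and its image determines, up to order, the images of $r$ of the $v+r+1$ vertices outside $U_0$.
So there are $O(|D|n^{v+1})$ such injections, and $|M|=O(n|D|)$.
Together with \eqref{eq:DM}, this gives $D=M=\emptyset$ for large $n$.
Thus $K=C_U$.

Finally, let $X$ be the $r$-skeleton of a simplex on $t\ge r+2$ vertices.
Any $t-r$ vertices meet all its facets, and any $t-r-1$ vertices meet all but one.
It therefore suffices to prove that $\tau(X)\ge t-r$.
For $t=r+2$ this holds because a sphere is not contractible.

For $t\ge r+3$, each $(r-1)$-face lies in at least three facets.
By local homology, the points of $X$ with a neighbourhood homeomorphic to $\R^r$ are exactly the points of its open facets.
Let $T$ be a homeomorph of $X$, and identify the two spaces.
Each open facet of $T$ is connected and consists of such points, so it lies in an open facet of $X$.
The open facets of $T$ have dense union, so every facet of $X$ contains a facet of $T$.
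Now let $U_0$ be a set of vertices meeting all facets of $T$.
For each $u\in U_0$, choose a vertex of the smallest face of $X$ that contains the point $u$.
The chosen vertices meet every facet of $X$, so $|U_0|\ge t-r$.
\end{proof}

\section{Surfaces and Steiner triple systems}

In this section $r=s=2$, so $\gamma=18$.
Let $X\ne S^2$ be a closed connected surface, and put $g=2-\chi(X)\ge1$.
A \emph{fan of length $\ell$} is a cone over a path with $\ell$ edges.
A \emph{diamond} is a fan of length two, that is, a pair of triangles sharing an edge.

\begin{lemma}\label{lem:triangulate}
The surface $X$ has a triangulation with two vertices $u,v$ such that the triangles avoiding them form a fan of length $2g$.
It has another in which the triangles avoiding $u,v$ form $g$ vertex-disjoint diamonds.
Moreover, $\tau(X)=3$.
\end{lemma}

\begin{proof}
Attach $g$ bands to a disc as follows.
If $X$ is orientable, so that $g$ is even, use untwisted bands with ends in the cyclic order $1,\dots,g,1,\dots,g$.
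Otherwise use twisted bands with ends in the order $1,\dots,g,g,\dots,1$.
In both cases there is one boundary component, and capping it gives $X$.
This is a cell decomposition with one vertex, $g$ loops and one face.
Split the vertex into two vertices joined by a new edge, giving the first $g$ edge ends to one and the last $g$ to the other.
All $g+1$ edges now join these two vertices.

The dual decomposition has one vertex, of degree $2g+2$, and two faces $A$ and $B$.
Every edge has $A$ on one side and $B$ on the other.
This property is preserved if we split a vertex of degree $2\ell\ge6$ into adjacent vertices of degrees $4$ and $2\ell-2$, giving three consecutive edge ends to the first.
So there is also such a decomposition with $g$ vertices, all of degree $4$.

In either decomposition, replace each vertex of degree $2\ell$ by a small $2\ell$-gon with one corner on each incident edge end.
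Insert a new vertex in the middle of every old edge.
The resulting graph is simple, and each of its vertices has exactly one corner in $A$ and one in $B$.
Hence $A$ and $B$ are now bounded by cycles.
Triangulate them as cones with new apexes $u$ and $v$, and triangulate each $2\ell$-gon as a fan of length $2\ell-2$.
This gives the two triangulations.

The first triangulation shows that $\tau(X)\le3$.
Since $\cat(X)=2$, equality holds by Corollary \ref{cor:manifold}.
\end{proof}

\begin{lemma}\label{lem:linear}
If $U=\{u,v\}$ and $M$ is a linear family of triples avoiding $U$, then $C_U\cup M$ is $X$-free.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $T\subseteq C_U\cup M$ be a homeomorph of $X$ with as few triangles as possible.
Since $\tau(X)=3$, it contains some $xyz\in M$.
As $M$ is linear, each of the three triangles of $T$ adjacent to $xyz$ contains $u$ or $v$.
Two of them contain the same apex, so we may assume that $uxy,uxz\in T$.
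The link of $x$ in $T$ is then the cycle $uyz$.
If $uyz\in T$, then $T$ is the boundary of a tetrahedron, which is impossible.
Otherwise, replacing the three triangles at $x$ by $uyz\in C_U$ gives a smaller homeomorph of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Partitioning the triangles of $C_U$ by their number of apexes gives the quotient matrix
$\left(\begin{smallmatrix}2n-4&2\\2n-6&n\end{smallmatrix}\right)$
of $Q[C_U]$. Hence
\[
\q(C_U)=\tfrac12\left(3n-4+\sqrt{n^2+8n-32}\right)=2n-\frac{12}n+O(n^{-2}).
\]
Steiner triple systems exist for all orders congruent to $1$ or $3$ modulo $6$.
So there is a linear family of $n^2/6-O(n)$ triples avoiding $U$.
By Lemma \ref{lem:linear} and \eqref{eq:lower},
\begin{equation}\label{eq:surflower}
\spex(n,X)\ge2n-\frac9n-O(n^{-2}).
\end{equation}

Let $K$ be extremal.
By Lemma \ref{lem:subdivide} it contains no $P(3,m,m)$, where $m$ depends only on $X$.
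Take $U=\{u,v\}$, $D$ and $M$ from Corollary \ref{cor:partite}.
By \eqref{eq:simple}, $|D|=o(n)$.
Let $Y$ be the set of vertices outside $U$ that lie in a member of $D$.
Then $|Y|\le2|D|=o(n)$, and $K$ contains every triple that meets $U$ and avoids $Y$.

Let $M'$ consist of the members of $M$ avoiding $Y$.
By Lemma \ref{lem:triangulate}, $M'$ contains neither a fan of length $2g$ nor $g$ vertex-disjoint diamonds, since either could be completed to a homeomorph of $X$ avoiding $Y$.
Thus the link of each vertex in $M'$ has no path with $2g$ edges, and so has $O(n)$ edges.
Delete from $M'$ all triples that meet the at most $4g$ vertices of a maximal family of disjoint diamonds.
This removes $O(n)$ triples and leaves a linear family $M_1$.

For $y\in Y$, all but at most $|D|$ edges of the link of $y$ in $M$ also lie in the links of $u$ and $v$.
These common edges contain no $P(m,m)$.
By Theorem \ref{thm:erdos}, $y$ lies in $o(n^2)$ members of $M$.
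Putting $M_2=M\setminus M_1$, we obtain
\[
|M_2|\le O(n)+o(n^2)|D|,\qquad
\sigma(M)\le2\sigma(M_1)+2\sigma(M_2)\le n^2+6n|M_2|.
\]
Substitution in \eqref{eq:upper} gives
\[
\q(K)\le2n-\frac{12}n+\frac{18|M_1|}{n^3}-(c_1-o(1))\frac{|D|}n+O(n^{-2}).
\]
Since $|M_1|\le n^2/6$, this proves the upper bound.
Comparison with \eqref{eq:surflower} gives $D=\emptyset$ and $|M_1|=n^2/6-O(n)$.
Hence $|M_2|=O(n)$, and the structural assertion follows.

Finally, let $X=\R P^2$.
Then $g=1$ and $Y=\emptyset$, so $M$ has no diamond and is linear.
Let $\rho$ be the Perron eigenvalue of
\[
\begin{pmatrix}n-2&2(n-2)&0\\1&2(n-2)&n-3\\0&4&5\end{pmatrix},
\]
and let $(a,b,c)^{\mathsf T}$ be a positive eigenvector.
Define $f$ on the edges of $K$ by giving the values $a$, $b$ and $c$ to edges with two, one and no endpoints in $U$, respectively.
Direct calculation gives $(NN^{\mathsf T}f)(e)=\rho f(e)$, except when $e$ avoids $U$ and lies in no member of $M$.
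In that case the value is $\rho f(e)-3c$.
As $NN^{\mathsf T}$ is irreducible, the Perron--Frobenius theorem gives $\q(K)\le\rho$, with equality exactly when $M$ is a Steiner triple system on $V\setminus U$.
For $n\equiv3,5\pmod6$ such systems exist, and each of them gives an $X$-free complex by Lemma \ref{lem:linear}.
\end{proof}

\section{Extensions to cones, Betti numbers and embeddings}\label{sec:ext}

When a cone is forbidden, no vertex has an almost complete link.
Larger sets with almost complete links take the place of the apexes, and their number need not be bounded.

\begin{lemma}\label{lem:higher}
Fix $0\le j\le r$ and $m\ge1$.
Suppose that $K$ has no copy of the $k$-partite complex $P(1,\dots,1,m,\dots,m)$ whose first $j$ classes are singletons.
Then $\q(K)\le(r-j)n+O(1)$.
\end{lemma}

\begin{proof}
If $j=r$, each $r$-set lies in fewer than $m$ facets, and the row sums of $Q[K]$ are at most $km$.
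So let $j\le r-1$.
By Theorem \ref{thm:erdos}, all $j$-sets have link density $o(1)$.
Put $\varepsilon=1/(2m)$, and let $\A$ be the family of $(j+1)$-sets with link density greater than $1-\varepsilon$.

Each $j$-set lies in fewer than $m$ members of $\A$.
Otherwise the links of $m$ such members would have an intersection of density at least $1/2-o(1)$, and Theorem \ref{thm:erdos} would give the forbidden complex.
Let $\A(F)$ be the set of members of $\A$ contained in $F$.
It follows that each $k$-set $F$ has only $O(1)$ neighbours $G$ with $\A(G)\not\subseteq\A(F)$.
Indeed, the vertex of $G\setminus F$ must extend a $j$-subset of $F$ to a member of $\A$.

Put $K_1=\{F\in K:|\A(F)|=1\}$ and $K_2=K\setminus K_1$.
A set $F\in K_1$ has at most $(r-j)n$ neighbours containing its member of $\A$, and $O(1)$ other neighbours in $K_1$.
Hence $\q(K_1)\le(r-j)n+O(1)$.

If $B\in\A$ and $B\subseteq F\in K_2$, then $F$ contains a second member of $\A$, which has a vertex $y\notin B$.
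There are $O(n^{r-j-1})$ choices for $F\setminus\{y\}$, and then $O(1)$ choices for $y$.
So $\alpha_{K_2}(B)=O(1/n)$.
All $(j+1)$-sets therefore have link density at most $1-\varepsilon$ in $K_2$, and Lemma \ref{lem:gap} gives $\q(K_2)\le(r-j-\delta)n$.

Adjacent sets $F\in K_1$ and $G\in K_2$ satisfy $\A(F)\ne\A(G)$.
Direct such an edge towards an endpoint containing a member of $\A$ that the other endpoint lacks.
By Lemma \ref{lem:orient}, the block of $Q$ between $K_1$ and $K_2$ has norm $O(\sqrt n)$.
Thus a unit vector $g=(g_1,g_2)$ on $K_1\cup K_2$ satisfies
\[
g^{\mathsf T}Qg\le(r-j)n+O(1)+O(\sqrt n)\|g_2\|-\delta n\|g_2\|^2\le(r-j)n+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Put $j=\kappa(X)$. Since $X$ is not a ball, $j\le r$.
Some homeomorph of $X$ is the join of a simplex on $j$ vertices with a pure $(r-j)$-complex.
Subdividing the second factor barycentrically gives a homeomorph contained in $P(1,\dots,1,m,\dots,m)$, with $j$ singleton classes, for some $m$.
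Lemma \ref{lem:higher} gives the upper bound.

For the lower bound, take all $k$-sets containing a fixed $(j+1)$-set, as in \cite{FZ}.
This complex is $X$-free by the definition of $\kappa(X)$.
All row sums of its matrix equal $k+(r-j)(n-k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
(1) The top boundary map of $K$ has rank at most $\binom{n-1}r$, with equality if $K$ contains $C_{n,1}$.
Hence $|K|\le\binom{n-1}r+\beta_r(K)$, with equality in that case.
Put $s=\lfloor x\rfloor+1$.
We have $\beta_r(C_{n,s})=(s-1+o(1))\binom nr$, and this Betti number is zero for $s=1$.
So $\beta_r(C_{n,s})\le t$ for large $n$.
Adding facets to $C_{n,s}$ gives a complex with Betti number $t$ and spectral radius at least $\q(C_{n,s})$.

Conversely, if $\beta_r(K)=t$, then $|K|\le(x+1+o(1))\binom nr$.
Choose $\varepsilon>0$ with $(s+1)(1-\varepsilon)>x+1$.
Two vertices lie in only $O(n^{r-1})$ common facets, so at most $s$ vertices have link density greater than $1-\varepsilon$.
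Theorem \ref{thm:compare} and \eqref{eq:sigma} give $\q(K)\le\q(C_{n,s})+O(1/n)$.
Now apply Lemma \ref{lem:cone}(1).

(2) By the van Kampen--Flores theorem \cite{Mat}, the $k$-partite complex $P(3,\dots,3)$ does not embed in $\R^{2r}$.
Corollary \ref{cor:partite} therefore gives the upper bound $\q(C_{n,2})+o(1)$.
By Lemma \ref{lem:cone}(1), it remains to show that $C_{n,2}$ embeds.

Consider the cyclic polytope with vertices $(i,i^2,\dots,i^{2r+1})$ for $1\le i\le n$.
For an $r$-set $T\subseteq\{1,\dots,n\}$, the polynomials
\[
(\xi-1)\prod_{i\in T}(\xi-i)^2\qquad\text{and}\qquad(n-\xi)\prod_{i\in T}(\xi-i)^2
\]
are nonnegative on $\{1,\dots,n\}$.
They show that $T\cup\{1\}$ and $T\cup\{n\}$ span faces of the polytope.
So $C_{n,2}$ is a proper subcomplex of its boundary sphere $S^{2r}$, and embeds in $\R^{2r}$.
\end{proof}

\begin{rmk}
Two finer questions remain open.
When $X$ is a cone, Theorem \ref{thm:cones} does not identify the constant term.
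When $\tau(X)\ge2$, Theorem \ref{thm:main} and \cite{LNY} show that $\spex(n,X)-\q(C_{n,s})=O(n^{-\lambda_r})$.
This difference is zero for critical complexes and is $3/n+O(n^{-2})$ for closed surfaces other than the sphere, but we do not know its order for the $3$-torus.
\end{rmk}

\end{document}
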